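\documentclass[a4paper, 10pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\cO{\mathcal O}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\diag{\operatorname{diag}}
\newcommand{\sslash}{/\!/}
\newcommand{\pgap}{\vspace{5pt}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}

\begin{document}

\title{VGIT for the $D_4$ singularity without quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abdelgadir and Segal found a GIT problem whose quotients include both the orbifold resolution and the minimal resolution of the $D_4$ surface singularity. We give a short proof of their theorem, by reducing it to a torus action on a single hypersurface.
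\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Kleinian singularity $\C^2/\Gamma$ has two natural crepant resolutions: the minimal resolution, which is a smooth surface, and the orbifold $[\C^2/\Gamma]$. The McKay correspondence compares them, and one would like to pass from one to the other by varying the stability condition in a GIT problem. When $\Gamma$ is cyclic this can be done torically. The first non-abelian case is the quaternion group $Q$, of type $D_4$, and it was settled by Abdelgadir and Segal \cite{AS}. Following a Tannakian idea from \cite{AC}, they wrote down an affine variety $Z$ with an action of $G=(\C^*)^3\times GL_2$, and proved that both resolutions are GIT quotients of $Z\times \C^2$.
\pgap

Most of their work goes into the minimal resolution. They map $Z\times\C^2$ to the representations of a preprojective algebra, match the two notions of stability by a case analysis, and compare the two quotients in charts. They then appeal to the construction of the minimal resolution as a quiver variety \cite{Kr, CS}. In their introduction they ask for a less computational argument.

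Here we give one. We show that an open piece of the quotient stack $[(Z\times\C^2)/G]$, containing all the relevant semistable points, is the quotient by a torus of an open subset of the hypersurface
$$\alpha_1p_1^2+\alpha_2p_2^2+\alpha_3p_3^2=0$$
in $\C^7$. This follows from the exactness of a Koszul complex and a dimension count, and the dimension count spares us from verifying the many equations of $Z$. The GIT quotient is then a smooth surface with trivial canonical bundle, which lets us recognise it as the minimal resolution directly. No quivers or moduli spaces appear, and we never have to determine the semistable locus exactly. Section \ref{sec.Cox} explains where the hypersurface comes from, and Section \ref{sec.proof} contains the whole proof.

\begin{rem}
The orbifold half of the theorem is already short in \cite{AS}, and our Lemmas \ref{orbit} and \ref{minus} are essentially their argument. We also borrow their co-ordinates $p,q,r$ and adapt their 1-parameter subgroups. A gauge-fixed form of the equation above, and the elimination of $r$, occur in their chart computation.

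The hypersurface is known: it is the spectrum of the Cox ring of the minimal resolution, as computed by Facchini, Gonz\'alez-Alonso and Laso\'n \cite{FGL} and by Donten-Bury \cite{DB}, who also recovers the resolution from it as a torus quotient. These results motivate our proof but are not used in it.

Van de Kreeke \cite{vdK} has extended the Tannakian construction to other groups, treating types $A$ and $D$ in detail. He replaces $Z$ by a different variety, and he too works with a comparison map to the representations of the preprojective algebra.
\end{rem}

\begin{rem}\label{GIT}
Let a reductive group $G$ act linearly on a vector space, let $U$ be an invariant closed subscheme, and let $\theta$ be a character. A point of $U$ is $\theta$-semistable if some polynomial $f$, satisfying $f(gu)=\theta(g)^nf(u)$ for some $n>0$, is non-zero there. As in \cite{AS}, we write $U\sslash_\theta G$ for the \emph{stack} $[U^{ss}/G]$. We use two standard facts.
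\begin{enumerate}
\item[(a)] If a 1-parameter subgroup $\lambda$ pairs positively with $\theta$, and all co-ordinates of positive $\lambda$-weight vanish at $u$, then $u$ is unstable. Indeed $f(\lambda(s)u)$ stays bounded as $s\to\infty$, which forces $f(u)=0$. We say that $\lambda$ destabilizes $u$.
\item[(b)] If all semistable points have finite stabilizers then they are all stable. If the stabilizers are trivial then $U\sslash_\theta G$ is a scheme, projective over $\Spec \C[U]^G$. See \cite[\S 2]{King} for the projective quotient, and \cite{Luna} for the fact that $U^{ss}$ is a principal $G$-bundle over it.
\end{enumerate}
\end{rem}

\section{The Cox ring approach}\label{sec.Cox}

This section is only motivation. The minimal resolution of $\C^2/\Gamma$ is a torus quotient of the spectrum of its Cox ring, and this ring has a generator for each exceptional curve. If we change the stability condition so that these generators cannot vanish then the exceptional curves disappear. Do we get the orbifold?

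\begin{eg}
For $\Gamma=\{\pm1\}$ we do. The Cox ring is $\C[\beta,x_1,x_2]$ with weights $(-2,1,1)$, and the locus $\beta\neq 0$ has quotient $[\C^2/\Gamma]$.
\end{eg}

\begin{eg}\label{eg.D4}
For $\Gamma=Q$ we do not. The Cox ring is
$$\C[\alpha_1,\alpha_2,\alpha_3,\beta,p_1,p_2,p_3]\,/\,(\alpha_1p_1^2+\alpha_2p_2^2+\alpha_3p_3^2)$$
where $\beta$ cuts out the central exceptional curve and the $\alpha_i$ cut out the other three \cite{FGL, DB}. Where these four variables are non-zero we can scale them to 1. This leaves the cone $p_1^2+p_2^2+p_3^2=0$ modulo $(\Z_2)^2$. The cone is $\C^2/\{\pm 1\}$, so this stack agrees with $[\C^2/Q]$ only away from the origin.
\end{eg}

To repair the second example we should write each $p_i$ as the value of a quadratic form $B_i$ on a vector $x\in \C^2$, and enlarge the group by $SL_2$. This is one way to read the construction of \cite{AS}. It suggests that the extra data matter only at the orbifold point, and that on the other side of the wall we lose nothing by forgetting them. This is what we shall prove.

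\section{The proof}\label{sec.proof}

We begin by recalling the construction. Let $L_1,L_2,L_3$ be lines, let $V$ be a 2-dimensional vector space, and set $G=\prod_i GL(L_i)\times GL(V)$. Let $H$ be the representation of $G$ whose points are tuples $(\alpha_1,\alpha_2,\alpha_3,\beta,B)$ of linear maps:
$$\alpha_i: L_i^2\to \det V,\qquad \beta: (\det V)^2\to L_1L_2L_3,\qquad B:\Sym^2V\to \textstyle\bigoplus_i L_i$$
Fix a basis of each $L_i$ and a basis $e_1,e_2$ of $V$. Then $B$ is a $3\times 3$ matrix. Its rows $B_i$ are quadratic forms on $V$, and we call its columns:
$$p=B(e_1^2),\qquad q=B(e_1e_2),\qquad r=B(e_2^2)$$
An element $(t_1,t_2,t_3,h)\in G$, with $t=\diag(t_1,t_2,t_3)$ and $\delta=\det h$, acts by:
\begin{equation}\label{action}
\alpha_i\mapsto \delta t_i^{-2}\alpha_i,\qquad \beta\mapsto t_1t_2t_3\delta^{-2}\beta,\qquad B\mapsto tB(\Sym^2h)^{-1}
\end{equation}
Put $A=\diag(\alpha_1,\alpha_2,\alpha_3)$ and $\omega=\alpha_1\alpha_2\alpha_3\beta^2$. The natural inner product $J$ on $\Sym^2V$, and the exterior square of $B$, have matrices:
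$$J=\begin{pmatrix}0&0&2\\0&-1&0\\2&0&0\end{pmatrix},\qquad \wedge^2B=\tfrac12\big(q\times r,\;\; r\times p,\;\; p\times q\big)$$
Then $Z\subset H$ is the $G$-invariant subscheme defined by the following equations.
\begin{align}
B^\top AB&=\omega J \tag{E1}\label{E1}\\
BJ^{-1}B^\top A&=\omega I \tag{E2}\label{E2}\\
\wedge^2B&=\beta ABJ^{-1}\tag{E3}\label{E3}
\end{align}

\begin{rem}
Writing $J$ and $\wedge^2B$ as matrices involves a choice of scalars. Another choice multiplies the right-hand side of \eqref{E3} by some $c\neq 0$, and those of \eqref{E1} and \eqref{E2} by some $c'\neq 0$. The construction needs solutions with $\omega\neq0$. At such a solution $B^\top$ times \eqref{E3} gives $\det B=2cc'\beta\omega$, and then the determinant of \eqref{E1} gives $c'=c^2$. So the choice only rescales $\beta$. Also, both semistable loci will turn out to be smooth, so it makes no difference if $Z$ is given its reduced structure.
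\end{rem}

\begin{thm}[Abdelgadir--Segal]\label{main}
Let $\vartheta$ be the character $t_1t_2t_3\delta$ of $G$. Then:
\begin{enumerate}\setlength{\itemsep}{3pt}
\item $(Z\times V)\sslash_{-\vartheta}\,G\cong [V/Q]$.
\item $(Z\times V)\sslash_{\vartheta}\,G$ is the minimal resolution of $V/Q$.
\end{enumerate}
In both cases every semistable point is stable.
\end{thm}

Part (1) takes two lemmas and part (2) takes three. We write $(n_1,n_2,n_3;a,b)$ for the 1-parameter subgroup $s\mapsto (s^{n_1},s^{n_2},s^{n_3},\diag(s^a,s^b))$. Its pairing with $\vartheta$ is the sum of the five entries, and its weights on $H$ and on $x=(x_1,x_2)\in V$ are:
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c|c}
\alpha_i&\beta&p_i&q_i&r_i&x_1&x_2\\ \hline
a+b-2n_i&\sum n_i-2a-2b&n_i-2a&n_i-a-b&n_i-2b&a&b
\end{array}$$
Let $Z^o\subset Z$ be the open set where $\omega\neq 0$. Here $A$ and $B$ are invertible, by \eqref{E1}.

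\begin{lem}\label{orbit}
We have $Z^o\cong G/Q$. Hence $\dim Z^o=7$ and $[(Z^o\times V)/G]\cong[V/Q]$.
\end{lem}
\begin{proof}
The group $G$ acts on $(\alpha,\beta)\in(\C^*)^4$ through the 4-dimensional torus of pairs $(t,\delta)$. It scales $\omega$ by $\delta^{-1}$, so \eqref{action} shows that the stabilizer of $(1,1,1,1)$ is $K\times SL(V)$, where $K\cong(\Z_2)^2$ is the group of diagonal matrices in $SO_3$. Since $K$ is finite this action is transitive.

In the fibre of $Z^o$ over $(1,1,1,1)$, equations \eqref{E1} and \eqref{E2} both say that $B^\top B=J$, and then \eqref{E3} says that $\det B=2$. So this fibre is a torsor for $SO(J)=SL(V)/\{\pm1\}$, and $Z^o$ is a single reduced $G$-orbit. Fix a point $z_0$ of the fibre, with matrix $B_0$. Its stabilizer consists of the $(t,h)\in K\times SL(V)$ such that $\Sym^2h=B_0^{-1}tB_0$. It therefore acts on $V$ as the double cover of a Klein four-group in $SO(J)$, which is $Q$.
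\end{proof}

\begin{lem}\label{minus}
The $(-\vartheta)$-semistable locus is $Z^o\times V$.
\end{lem}
\begin{proof}
The function $(\alpha_1\alpha_2\alpha_3)^3\beta^5$ has weight $-\vartheta$, so points of $Z^o\times V$ are semistable. If $\alpha_1=0$ then $(-1,0,0;0,0)$ destabilizes, and similarly for $\alpha_2$ and $\alpha_3$.

Otherwise, at a point outside $Z^o\times V$, the matrix $A$ is invertible and $\beta=0$. Then \eqref{E2} says that the $B_i$ span an isotropic subspace of $\Sym^2V^\vee$, so they are all multiples of the square of one linear form. After acting by $GL(V)$ this linear form kills $e_1$. Now $p=q=0$, and $(0,0,0;-1,0)$ destabilizes.
\end{proof}

These two lemmas prove part (1).
\pgap

For part (2) we work where $x\neq0$, and move $x$ to $e_1$. The stabilizer of $e_1$ in $G$ is $T\ltimes N$, where $T\cong(\C^*)^4$ consists of the elements $(t_1,t_2,t_3,\diag(1,\delta))$, and $N\cong\C$ consists of the shears $e_2\mapsto e_2-ue_1$. Thus:
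$$\big[\big(Z\times (V\setminus 0)\big)/G\big]=[Z/(T\ltimes N)]$$
The torus $T$ scales $p_i$ by $t_i$. The group $N$ fixes $\alpha,\beta$ and $p$, and sends $q$ to $q+up$.

Let $Z'\subset Z$ be the open set where $Ap\neq 0$. It contains $Z^o$. The top left entry of \eqref{E1} is $p\cdot Ap=0$, so forgetting $q$ and $r$ maps $Z'$ to:
$$Y=\big\{(\alpha,\beta,p)\in\C^7\;:\;\alpha_1p_1^2+\alpha_2p_2^2+\alpha_3p_3^2=0,\;\; Ap\neq0\big\}$$
The polynomial $p\cdot Ap$ is irreducible and its gradient in $p$ is $2Ap$, so $Y$ is smooth and irreducible of dimension 6. The next lemma is the key step.

\begin{lem}\label{key}
The map $Z'\to Y$ is a principal $N$-bundle. Hence $[Z'/(T\ltimes N)]\cong[Y/T]$.
\end{lem}
\begin{proof}
Since $p\neq 0$ on $Y$, the Koszul complex
$$0\longrightarrow\cO_Y\xrightarrow{\;p\;}\cO_Y^3\xrightarrow{\;p\times-\;}\cO_Y^3\xrightarrow{\;p\,\cdot\,-\;}\cO_Y\longrightarrow0$$
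is an exact sequence of vector bundles. The section $\beta Ap$ is killed by the last map, so
$$W=\{(\alpha,\beta,p,q)\in Y\times\C^3\;:\;p\times q=\beta Ap\}$$
is a principal bundle over $Y$ for the action $q\mapsto q+up$. In particular $W$ is smooth and irreducible of dimension 7.

By the last column of \eqref{E3}, forgetting $r$ gives an $N$-equivariant map $Z'\to W$. The $(i,j)$ entry of \eqref{E2} reads:
$$\alpha_j(p_ir_j+p_jr_i-2q_iq_j)=2\omega I_{ij}$$
Over the open set of $W$ where $\alpha_jp_j\neq0$, the $(j,j)$ entry expresses $r_j$ as a regular function of $(\alpha,\beta,p,q)$, and then the $(i,j)$ entry does the same for each other $r_i$. These open sets cover $W$, so $Z'\to W$ is a closed immersion. But $Z'$ contains $Z^o$, which has dimension 7. Since $W$ is reduced and irreducible of the same dimension, $Z'\cong W$.
\end{proof}

\begin{lem}\label{plus}
Every $\vartheta$-semistable orbit meets $Z'\times\{e_1\}$ and has trivial stabilizers.
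\end{lem}
\begin{proof}
Let $(z,x)$ be semistable. Points with $x=0$ are destabilized by $(1,1,1;1,1)$, so we may assume that $x=e_1$. Set $n_i=1$ if $\alpha_i\neq0$ and $n_i=0$ otherwise. The co-ordinates of positive weight for $(n_1,n_2,n_3;0,2)$ are $x_2$, the $\alpha_i$ with $n_i=0$, and the $p_i$ with $n_i=1$. If $Ap=0$ then all of these vanish. So $z\in Z'$.

By Lemma \ref{key}, the stabilizer of $(z,e_1)$ is isomorphic to the stabilizer of $(\alpha,\beta,p)$ in $T$. The three numbers $\alpha_ip_i^2$ sum to zero and are not all zero, so at least two are non-zero, say the first two. An element of the stabilizer therefore has $t_1=t_2=\delta=1$, and it scales both $p_3$ and $\beta$ by $t_3$. So it is trivial unless $p_3=\beta=0$. But in that case $B$ has rank one by \eqref{E3}, so $q$ and $r$ are multiples of $p$. Then $B_3=0$, and $(0,0,1;0,0)$ destabilizes.
\end{proof}

\begin{lem}\label{res}
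The quotient $M=(Z\times V)\sslash_\vartheta\, G$ is a smooth irreducible surface with trivial canonical bundle, and it has a projective birational morphism to $V/Q$.
\end{lem}
\begin{proof}
Let $f_i=B_i(x^2)$. This is a semi-invariant on $Z\times V$ of weight $t_i$, and on $\{z_0\}\times V$ the three $f_i$ form a basis of the quadratic forms. The function $\alpha_1f_1^3f_2f_3$ has weight $\vartheta$, so the open set $M^o\subset M$ where $\omega\neq0$ is non-empty.

By Lemma \ref{plus} and Remark \ref{GIT}(b), $M$ is a scheme, with a projective morphism:
$$\varphi: M\longrightarrow S=\Spec\C[Z\times V]^G$$
By Lemmas \ref{key} and \ref{plus} it is open in $[Y/T]$, so it is a smooth irreducible surface. The torus $T$ acts with the same weight $\delta$ on the numerator and the denominator of
$$\frac{d\alpha_1\wedge d\alpha_2\wedge d\alpha_3\wedge d\beta\wedge dp_1\wedge dp_2\wedge dp_3}{\alpha_1p_1^2+\alpha_2p_2^2+\alpha_3p_3^2}$$
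so the residue is a $T$-invariant volume form on $Y$. Contracting it with the four vector fields that generate $T$ gives a nowhere-vanishing 2-form on $M$.

Now consider the map $\C[Z\times V]^G\to\C[V]^Q$ given by restricting to $\{z_0\}\times V$. The $f_i$ generate $\C[V]^{\{\pm1\}}$, and $Q/\{\pm 1\}=K$ acts on them by changing an even number of signs. So $\C[V]^Q$ is generated by the $f_i^2$ and $f_1f_2f_3$. These are the restrictions of the $G$-invariants
$$\omega\alpha_if_i^2\qquad\mbox{and}\qquad(\alpha_1\alpha_2\alpha_3)^2\beta^3f_1f_2f_3$$
so the map is surjective, and $V/Q$ is a closed subvariety of $S$.

By Lemma \ref{orbit}, $M^o$ is an open substack of $[V/Q]$, and it avoids the origin. So $\varphi$ maps $M^o$ isomorphically onto an open subset of $V/Q$. Since $M$ is reduced and $M^o$ is dense, $\varphi$ factors through $V/Q$, and the resulting morphism is projective and birational.
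\end{proof}

So $M$ is a resolution of $V/Q$. Its canonical bundle is trivial, so by adjunction it contains no $(-1)$-curves, and it is the minimal resolution. For both characters all semistable points have finite stabilizers, so they are stable. This finishes the proof of Theorem \ref{main}.

\begin{rem}
The dimension count in Lemma \ref{key} uses the irreducibility of $W$ and assumes nothing about that of $Z$. This matters, because $Z$ is reducible. On $Z^o$, equation \eqref{E2} gives $p_1r_1-q_1^2=\alpha_2\alpha_3\beta^2$. On the other hand $Z$ contains every point where $A=0$ and $B$ has rank one, and this identity fails at most of them. Lemmas \ref{minus} and \ref{plus} show that neither quotient sees these extra points.
\end{rem}

\end{document}
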